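# A short proof of the Osserman–Trager theorem on multigraded Cayley–Chow forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osserman and Trager characterized when the products of linear spaces meeting a multiprojective variety form a hypersurface that determines the variety, and they computed its multidegree. We give a short proof of their full theorem, in every characteristic. We differentiate an equation of least degree of the locus, before knowing that it is a hypersurface. This one step gives the codimension, the reconstruction of the variety, and multiplicity one in characteristic zero. The multidegree then follows from the tower law for field extensions.

## 1. The theorem

Let $K$ be an algebraically closed field. Varieties are irreducible and subvarieties are closed. Let
$$X\subseteq \mathbb P=\mathbb P^{n_1}\times\cdots\times\mathbb P^{n_k}$$
be a subvariety of dimension $r$. For $I\subseteq[k]=\{1,\dots,k\}$, let $p_I$ be the projection onto the factors indexed by $I$.

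For $\gamma$ with $\sum\gamma_i=\operatorname{codim}X$, the multidegree coefficient $a_\gamma$ is the number of points, with multiplicity, of $X\cap(L_1\times\cdots\times L_k)$, where $L_i\subseteq\mathbb P^{n_i}$ is a general linear space of dimension $\gamma_i$. A general such intersection avoids the singular locus of $X$, so $a_\gamma$ is its length as a scheme.

Fix integers $0\le\beta_i\le n_i$. Put $\alpha_i=n_i-\beta_i$ and $\beta(I)=\sum_{i\in I}\beta_i$, and let $e_i$ be the $i$th unit vector. Let $G=\prod_i\operatorname{Gr}(\alpha_i,n_i)$, where $\operatorname{Gr}(\alpha,n)$ parametrizes $\alpha$-planes in $\mathbb P^n$. Define
$$\mathcal V(X)=\{(x,L)\in X\times G: x_i\in L_i\text{ for all }i\},$$
and let $\mathcal Z(X)$ be its image in $G$.

**Theorem 1** (Osserman–Trager [OT, Theorem 1.1]). *Suppose that $\sum\beta_i=r+1$, and consider the condition*
$$\dim p_I(X)\ge\beta(I)\quad\text{for every nonempty } I\subsetneq[k].\tag{$*$}$$

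**(a)** *If $(*)$ holds, then $\mathcal Z(X)$ is a hypersurface, and $X$ is the only subvariety $Y\subseteq\mathbb P$ with $\mathcal Z(Y)=\mathcal Z(X)$. The map $\mathcal V(X)\to\mathcal Z(X)$ is generically injective. Its degree $\epsilon$ equals $1$ in characteristic $0$.*

**(b)** *If $(*)$ holds, then $\mathcal Z(X)$ is the zero set of an irreducible multihomogeneous form $F_X$ in the Plücker coordinates, and $F_X^{\epsilon}$ has multidegree $(a_{\alpha+e_1},\dots,a_{\alpha+e_k})$.*

**(c)** *Suppose that $X$ is not of the form $X'\times\prod_{i\notin I}\mathbb P^{n_i}$ with $I\subsetneq[k]$. If $\mathcal Z(X)$ is a hypersurface that determines $X$, even just among subvarieties of the same multidegree, then $(*)$ holds.*

Here $\epsilon$ is the multiplicity of [OT, Definition 5.1]. All numbering from [OT] refers to the arXiv version.

### Previous work

The case $k=1$ is the classical theory of Cayley, Chow and van der Waerden; see [GKZ, Chapter 3]. Rémond [R] developed eliminant and resultant forms for multiprojective varieties, including a degree formula for the latter; see also [DKS].

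The only proof of the whole of Theorem 1 that I know is the one in [OT]. The later papers [DET] and [PSS] build on that theorem. Sodomaco and Weigert [SW] study the dimensions and multidegrees of the loci $\mathcal Z(X)$ over $\mathbb C$ for other values of $\sum\beta_i$.

### What is new

The contribution is the proof of (a) and (b). It compares with the original as follows.

| Assertion | Proof in [OT] | Proof here |
|---|---|---|
| $\mathcal Z(X)$ is a hypersurface | Stratification of an auxiliary incidence variety (Prop. 3.1) | Gradient of an equation of least degree |
| $\mathcal Z(X)$ determines $X$ | A second stratification, the Castillo–Li–Zhang theorem, and polymatroids (Prop. 3.6, Cor. 2.2) | The same step |
| Generic injectivity, and $\epsilon=1$ in characteristic $0$ | Induction on $k$ over reducible sets, constructibility, and Bertini's theorem (Prop. 5.3) | The same step |
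| One Plücker equation | A theorem on tensor products of factorial rings (§4) | Invariance under row operations |
| Multidegree | Extension to cycles, partial evaluation, and the projection formula (5.5–5.10) | The tower law |

Several ingredients are old. That the derivatives of a Chow form or resultant recover the common zero is classical [HP, Chapter X], [GKZ]. Differentiating a vanishing polynomial of least degree is a familiar device, used for example in the joints problem [KSS], and so is removing $p$th powers before differentiating. The invariance argument is standard for a single Grassmannian [GKZ, Chapter 3]. The incidence count (1) below and the short proof of (c) are essentially those of [OT].

Beyond basic facts on dimensions and degrees of maps, the proof uses one classical result, valid in every characteristic [DP].

> **First fundamental theorem for $SL_b$.** A polynomial function on $b\times m$ matrices over $K$ that is invariant under left multiplication by $SL_b(K)$ is a polynomial in the $b\times b$ minors.

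It serves only to rewrite an equation in Plücker coordinates. In the cases we need, it follows in a few lines from the fact about a single Grassmannian that [OT] also quote (Remark 2).

## 2. Proof of Theorem 1

### 2.1. Matrices in place of linear spaces

Let $U_i$ be the affine space of $\beta_i\times(n_i+1)$ matrices. For $I\subseteq[k]$ put
$$U_I=\prod_{i\in I}U_i,\qquad V_I=\{(x,u)\in p_I(X)\times U_I:\ u_ix_i=0\text{ for all }i\in I\},$$
and let $Z_I$ be the image of $V_I$ in $U_I$. We omit the subscript when $I=[k]$.

The set $V_I$ is a vector bundle of rank $\dim U_I-\beta(I)$ over the projective variety $p_I(X)$. Hence $V_I$ is irreducible, $Z_I$ is closed and irreducible, and
$$\dim V_I=\dim U_I+\dim p_I(X)-\beta(I).\tag{1}$$
The projection $V\to V_I$ is surjective: lift $x$ and append zero matrices. So $Z\to Z_I$ is surjective too.

The tuples of full-rank matrices form a dense open subset of $U$. Under $L_i=\mathbb P(\ker u_i)$ this subset is a Zariski locally trivial bundle over $G$ with fibre $\prod GL_{\beta_i}$. Over it, $V\to Z$ is the pullback of $\mathcal V(X)\to\mathcal Z(X)$. Thus $Z$ and $\mathcal Z(X)$ determine each other and have the same codimension, and the two maps have the same general fibres and the same degree. We may therefore work with $V\to Z$.

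### 2.2. The gradient lemma

For a vector or projective point $y$, let $y^{[q]}$ be the result of raising each coordinate to the power $q$. Below, $q=1$ in characteristic $0$, and $q$ is a power of $p$ in characteristic $p$. In both cases $y\mapsto y^{[q]}$ is bijective.

**Lemma.** *Let $F$ be a polynomial on $U$ that involves some entry of $u_i$. From $F$ alone one can construct such an integer $q$ and a nonzero vector $D$ of $n_i+1$ polynomials with the following properties.*

**(i)** *Every monomial of $D$ properly divides a monomial of $F$.*

**(ii)** *If $F$ vanishes on $Z$, then $D(u)$ is a scalar multiple of $x_i^{[q]}$ for every $(x,u)\in V$.*

*Proof.* Choose a row $w$ of $u_i$ that occurs in $F$, and write $u=(v,w)$. In characteristic $p$, let $q$ be the largest power of $p$ dividing all exponents of the entries of $w$ in $F$. In any characteristic we then have $F(v,w)=f(v,w^{[q]})$ for a polynomial $f(v,y)$ with $\nabla_yf\ne0$. Put
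$$D=(\nabla_yf)(v,w^{[q]}).$$
This vector is nonzero and satisfies (i).

Suppose that $F$ vanishes on $Z$, and let $(x,v,w)\in V$. We stay in $V$ if we replace $w$ by any point of the hyperplane $\{w':w'\cdot x_i=0\}$. The map $w'\mapsto w'^{[q]}$ carries this hyperplane onto $\{y:y\cdot x_i^{[q]}=0\}$, so $f(v,\cdot)$ vanishes on the latter. Thus, for this fixed $v$, we have $f(v,y)=(y\cdot x_i^{[q]})\,h(y)$ for some polynomial $h$. Differentiating at $y=w^{[q]}$ gives $D(u)=h(w^{[q]})\,x_i^{[q]}$. ∎

### 2.3. Proof of (a)

By (1), $\dim Z\le\dim V=\dim U-1$. Choose a nonzero polynomial $F$ of **least total degree** vanishing on $Z$. Let $I$ be the set of indices $i$ such that $F$ involves $u_i$. It is nonempty because $Z$ is nonempty. For $i\in I$, take $q_i$ and $D_i$ from the Lemma.

By (i), the entries of $D_i$ are polynomials on $U_I$ of degree less than $\deg F$. So $D_i$ does not vanish identically on $Z$, or equivalently on $Z_I$. Therefore
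$$\Omega=\{u\in Z_I: D_i(u)\neq0\text{ for all }i\in I\}$$
is dense and open in $Z_I$. By (ii) and the surjectivity of $V\to V_I$, every $(x,u)\in V_I$ with $u\in\Omega$ satisfies
$$x_i^{[q_i]}=[D_i(u)]\in\mathbb P^{n_i}\qquad\text{for all }i\in I.\tag{2}$$
So $V_I\to Z_I$ is injective over $\Omega$. Since $F$ vanishes on $Z_I$, we get
$$\dim V_I=\dim Z_I<\dim U_I .$$
By (1), this says that $\dim p_I(X)<\beta(I)$. **Condition $(*)$ therefore forces $I=[k]$.** All of (a) now follows.

- The map $V\to Z$ is generically injective, so $\dim Z=\dim U-1$. Thus $Z$ is an irreducible hypersurface in affine space. Having least degree, $F$ generates its ideal and is irreducible.
- In characteristic $0$ all $q_i$ equal $1$, so (2) gives a rational inverse of $V\to Z$. Hence $\epsilon=1$.
- The preimage of $\Omega$ is dense in $V$. So the points $x$ defined by (2), for $u\in\Omega$, form a dense subset of $X$. If a subvariety $Y$ has the same locus $Z$, the Lemma applies to $Y$ with the same $F$, $q_i$ and $D_i$. The same points then form a dense subset of $Y$, so $Y=X$. ∎

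### 2.4. Proof of (b)

*Plücker coordinates.* The group $\prod GL_{\beta_i}$ acts on $U$ by row operations and preserves $Z$. It therefore multiplies $F$ by a character. So $F$ is homogeneous in each $u_i$ and invariant under the commutator subgroup $\prod SL_{\beta_i}$.

Let $B_i\subseteq K[U_i]$ be the subalgebra generated by the maximal minors of $u_i$. Up to sign and indexing, these minors are the Plücker coordinates of $L_i$. Expand $F$ in monomials in the other matrices and apply the first fundamental theorem to the coefficients. This gives
$$F\in\bigcap_i\ K[U_1]\otimes\cdots\otimes B_i\otimes\cdots\otimes K[U_k]=B_1\otimes\cdots\otimes B_k .$$
So $F$ is the required form $F_X$. Let $d_i$ be its degree in the $i$th set of Plücker coordinates. Then $d_i\ge1$, because $F$ involves $u_i$. A maximal minor is linear in each row, so $F$ is homogeneous of degree $d_i$ in each row of $u_i$.

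*Degrees.* Fix $i$ and a row $w=(w_0,\bar w)$ of $u_i$, where $\bar w=(w_1,\dots,w_{n_i})$. Write $u=(v,w)$. After a general linear change of coordinates on $\mathbb P^{n_i}$, the polynomial $F$ has degree $d_i$ in $w_0$, and the coordinate $x_{i0}$ does not vanish identically on $X$. We compute the degree of the tower
$$K(v,\bar w)\subseteq K(Z)\subseteq K(V)$$
in two ways.

The first step has degree $d_i$, by Gauss's lemma and the irreducibility of $F$. The second has degree $\epsilon$. So the total degree is $\epsilon d_i$.

Now let $V'$ be the incidence variety of pairs $(x,v)$, defined like $V$ but with the row $w$ omitted. Solving $w\cdot x_i=0$ for $w_0$ shows that $K(V)=K(V')(\bar w)$, with $\bar w$ algebraically independent over $K(V')$. So the total degree is also $[K(V'):K(v)]$. This is the length of a general fibre of the map $(x,v)\mapsto v$ on $V'$. Such a fibre is the intersection of $X$ with a general product of linear spaces of dimensions $\alpha+e_i$. Hence
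$$\epsilon d_i=a_{\alpha+e_i}.\qquad∎$$

### 2.5. Proof of (c)

Suppose that $Z$ is a hypersurface and that $\dim p_I(X)<\beta(I)$ for some nonempty $I\subsetneq[k]$. By (1), $Z_I\ne U_I$. Thus $Z_I\times U_{[k]\setminus I}$ is a proper irreducible closed subset of $U$ containing $Z$, and so it equals $Z$.

It follows that $Z$ is invariant under the group $H=\prod_{i\notin I}GL_{n_i+1}$ of coordinate changes on the factors outside $I$. For $g\in H$, the variety $gX$ has the same multidegree as $X$, and its locus is $gZ=Z$. If $Z$ determines $X$, then $gX=X$ for all $g\in H$. Since $H$ acts transitively on $\prod_{i\notin I}\mathbb P^{n_i}$, this gives $X=p_I(X)\times\prod_{i\notin I}\mathbb P^{n_i}$, which was excluded. ∎

This completes the proof of Theorem 1.

## 3. Complements

Nothing in this section is needed for Theorem 1.

**Remark 1 (the exponent $q$ is needed).** In characteristic $p$, let $X=\{(x,x^{[p]})\}\subseteq\mathbb P^2\times\mathbb P^2$ and $\beta=(1,2)$, as in [OT, Example 5.13]. Let $w$ be the row $u_1$ and let $y$ be the cross product of the rows of $u_2$. Then $F=\sum_s w_s^py_s$, whose ordinary gradient in $w$ is zero. The Lemma gives $q_1=p$ and $D_1=y$, so (2) reads $x_1^{[p]}=[y]$.

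**Remark 2 (the classical input).** Let $1\le b<m$, and let $B$ be the algebra generated by the maximal minors of a generic $b\times m$ matrix $u$. The proof in [OT] quotes the fact that $B$ is factorial. That fact implies the first fundamental theorem as follows.

A homogeneous $SL_b$-invariant $f$ has the same degree $d$ in each row, so $f(gu)=(\det g)^df(u)$. For a maximal minor $\Delta=\det u_S$, Cramer's rule gives $f(u)=\Delta^df(u_S^{-1}u)\in B[1/\Delta]$. Two distinct maximal minors are coprime in $B$, so $f\in B$.

### Arbitrary $\beta$

The same argument works with no condition on $\sum\beta_i$, if one replaces the equation of least degree by a reduced Gröbner basis. Put $c(I)=\beta(I)-\dim p_I(X)$, so that $c(\emptyset)=0$.

**Theorem 2.** *For any integers $0\le\beta_i\le n_i$,*
$$\operatorname{codim}\mathcal Z(X)=\max_{I\subseteq[k]}c(I).$$
*One maximizing set $J$ is contained in all the others. The locus $\mathcal Z(X)$ is the preimage of $\mathcal Z(p_J(X))\subseteq\prod_{i\in J}\operatorname{Gr}(\alpha_i,n_i)$, and it determines both $J$ and $p_J(X)$.*

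*Proof.* Sections 2.1 and 2.2 did not use the value of $\sum\beta_i$. Fix a monomial order and take the reduced Gröbner basis of the ideal of $Z$. Let $J$ be the set of $i$ such that some basis element $F_i$ involves $u_i$. Then $Z=Z_J\times U_{[k]\setminus J}$.

For $i\in J$, apply the Lemma to $F_i$ to obtain $q_i$ and $D_i$. Because the basis is reduced, no proper divisor of a monomial of $F_i$ lies in the initial ideal. So, by (i), $D_i$ is a vector of polynomials on $U_J$ that does not vanish identically on $Z_J$. As in §2.3, formula (2) holds over a dense open subset of $Z_J$. Therefore $Z$ determines $p_J(X)$, and $\dim Z_J=\dim V_J$. By (1), $\operatorname{codim}Z=c(J)$.

For any $I$, the inclusion $Z\subseteq Z_I\times U_{[k]\setminus I}$ and (1) give $\operatorname{codim}Z\ge c(I)$. If these numbers are equal, the inclusion is an equality by irreducibility. The reduced Gröbner basis then lies in $K[U_I]$, so $J\subseteq I$. ∎

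For $\sum\beta_i=r+1$, the codimension formula recovers [OT, Proposition 3.1]: the locus $\mathcal Z(X)$ is a hypersurface exactly when $\dim p_I(X)\ge\beta(I)-1$ for all $I$. Its toric counterpart is Sturmfels's formula for the codimension of the resultant variety [S].

For $\sum\beta_i=r$, it says that $a_\alpha>0$ exactly when $\dim p_I(X)\ge\beta(I)$ for all $I$. This is the positivity criterion of Castillo, Li and Zhang, published in greater generality in [CCLMZ]. That criterion is an input to the proof in [OT], while here it is a consequence of the Lemma.
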